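\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Vector-valued inequalities in non-lacunary directions]{Vector-valued inequalities and Besicovitch sets in non-lacunary directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a set of directions in the plane for which the averages over segments of one scale satisfy a square function estimate on $L^p$, $5/3<p<5/2$, although their maximal operator is unbounded on every $L^p$, $p<\infty$. Thus, at one scale, the C\'ordoba--Fefferman equivalence of multiplier and maximal estimates fails without their additional hypothesis. We also prove that a set of directions carries Besicovitch families of one scale with disjoint translates if and only if it is not porous. Porosity likewise characterizes a directional form of Peetre's maximal inequality.
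\end{abstract}

\maketitle

\section{\textbf{Introduction}}

\subsection{Motivation}

We write points of the plane as $(t,y)$ and describe directions by their slopes. For $\theta\in\R$ and $\Theta\subset\R$ let
\begin{equation*}
A_\theta f(t,y):=\frac12\int_{-1}^1 f(t+s,y+\theta s)\,ds,\qquad M_\Theta f:=\sup_{\theta\in\Theta}A_\theta|f|.
\end{equation*}
Estimates for Fourier multipliers adapted to a convex polygon lead to inequalities of the form
\begin{equation}\label{vv}
\Big\Vert\Big(\sum_j|A_{\theta_j}f_j|^q\Big)^{1/q}\Big\Vert_{L^p}\lesssim\Big\Vert\Big(\sum_j|f_j|^q\Big)^{1/q}\Big\Vert_{L^p},\qquad \theta_j\in\Theta,
\end{equation}
with $q=2$. A sharp cutoff leads to the same inequality for the directional Hilbert transforms $H_\theta$. Throughout, sums over $j$ are finite and constants are independent of the number of terms and of the choice of $\theta_j$.

For $p>q$ the usual proof of (\ref{vv}) uses the boundedness of $M_\Theta$ on $L^{(p/q)'}$. The usual disproof is C.~Fefferman's \cite{Fe}: one takes disjoint rectangles whose translates along their long sides have a very small union. C\'ordoba and R.~Fefferman \cite{CF} showed that the multiplier estimate for their polygons implies in turn a weak type estimate for the directional maximal operator $M$, under the additional hypothesis $|\{M\one_E>1/2\}|\lesssim|E|$.

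This raises two questions. Is the boundedness of the maximal operator really necessary for the vector-valued inequality? For which sets of directions do Fefferman's rectangles exist? The purpose of this paper is to answer both for segments of one scale.

\subsection{Vector-valued inequalities}

Put
\begin{equation*}
\lambda_k:=2^{4^k},\qquad \Theta_0:=\Big\{\sum_{k\in F}\lambda_k: F\subset\{1,2,\dots\}\text{ finite}\Big\}.
\end{equation*}
These directions form a sequence converging to the vertical. As for the Cantor directions of Bateman and Katz \cite{BK}, no maximal estimate is available.

\begin{theorem}\label{counter}
There are sets $E\subset\R^2$ of finite positive measure for which the ratio $|\{M_{\Theta_0}\one_E\geq1/8\}|/|E|$ is arbitrarily large. In particular, $M_{\Theta_0}$ is unbounded on $L^p$ for every $p<\infty$.
\end{theorem}

Our substitute is the following overlap estimate. In the simplest case it says that tubes with disjoint subsets, each occupying a fixed proportion of every line in its tube, have bounded overlap in $L^2$.

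\begin{lemma}\label{overlap}
Let $0<\eta\leq1$, $\theta_j\in\Theta_0$, and $0\leq u_j\in L^1(\R)$. Let $\chi_j:[0,1]\times\R\to\{0,1\}$ be measurable with $\int_0^1\chi_j(t,a)\,dt\geq\eta$ for almost every $a$. Suppose that
\begin{equation}\label{sparse}
\sum_j u_j(y-\theta_jt)\,\chi_j(t,y-\theta_jt)\leq1\quad\text{a.e. on }[0,1]\times\R.
\end{equation}
Then, with an absolute constant,
\begin{equation*}
\int_0^1\int_\R\Big(\sum_ju_j(y-\theta_jt)\Big)^2dy\,dt\lesssim\eta^{-6}\sum_j\Vert u_j\Vert_{L^1}.
\end{equation*}
\end{lemma}

It yields our first main result.

\begin{theorem}\label{main}
For $\Theta=\Theta_0$, inequality (\ref{vv}) holds whenever $(1/p,1/q)$ lies in the open parallelogram with vertices $(0,0)$, $(1/7,2/7)$, $(1,1)$, $(6/7,5/7)$. In particular, it holds for $q=2$ and $5/3<p<5/2$.
\end{theorem}

Theorems \ref{counter} and \ref{main} answer the first question in the negative. For the second we need some terminology.

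\begin{definition}
A set $\Theta\subset\R$ is \emph{porous} if there is $\gamma>0$ such that every bounded interval $I$ contains an open interval of length $\gamma|I|$ disjoint from $\Theta$. A \emph{$\Theta$-tube} is a set
\begin{equation*}
T=\{(t,y):t\in I,\ y-\theta t\in J\},
\end{equation*}
where $\theta\in\Theta$, $I$ is an interval of length one, and $J$ is any bounded interval. We write $RI$ for the concentric $R$-fold dilate of an interval $I$. The sets $5T$ and $\widetilde T$ are obtained by replacing $I$ with $5I$ and $I+2$, respectively.
\end{definition}

\begin{lemma}\label{doubling}
Let $\Theta$ be porous, $\theta_j\in\Theta$, and $0\leq u_j\in L^1\cap L^2(\R)$. Put $m(t,y):=\sum_ju_j(y-\theta_jt)$. Then for every bounded interval $I$ and every $R\geq1$
\begin{equation*}
\int_{RI}\int_\R m^2\,dy\,dt\lesssim_\gamma R^3\int_I\int_\R m^2\,dy\,dt.
\end{equation*}
\end{lemma}

We use the convention $\widehat f(\xi)=\int f(x)e^{-i\langle x,\xi\rangle}dx$. Let $\mathcal{E}_\theta$ be the space of Schwartz functions whose Fourier transforms are supported in the strip $|\xi_1+\theta\xi_2|\leq1$, and define the directional Peetre maximal function
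\begin{equation*}
\mathfrak{M}^\theta_\sigma f(t,y):=\sup_{s\in\R}\frac{|f(t+s,y+\theta s)|}{(1+|s|)^\sigma}.
\end{equation*}
Our second main result is the following characterization.

\begin{theorem}\label{char}
Let $\Theta\subset\R$, $0<q<\infty$, and $\sigma>2/q$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Theta$ is porous.
\item[(b)] $\Vert\sum_Tc_T\one_{5T}\Vert_{L^2}\lesssim\Vert\sum_Tc_T\one_T\Vert_{L^2}$ for all finite families of $\Theta$-tubes and all $c_T\geq0$.
\item[(c)] $\sum_T|T|\lesssim|\bigcup_T\widetilde T|$ for all finite families of disjoint $\Theta$-tubes.
\item[(d)] For all $\theta_j\in\Theta$ and $f_j\in\mathcal{E}_{\theta_j}$
\begin{equation*}
\Big\Vert\Big(\sum_j(\mathfrak{M}^{\theta_j}_\sigma f_j)^q\Big)^{1/q}\Big\Vert_{L^{2q}}\lesssim\Big\Vert\Big(\sum_j|f_j|^q\Big)^{1/q}\Big\Vert_{L^{2q}}.
\end{equation*}
\end{enumerate}
\end{theorem}

For example, (b)--(d) hold for the middle-thirds Cantor set, whose maximal operator is unbounded on all $L^p$, $p<\infty$, by \cite{BK}.

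To our knowledge, for $p\neq q$ the inequality (\ref{vv}) was previously known only in cases where the maximal operator is bounded, such as the lacunary sets of finite order of \cite{NSW,SS}. The converse problem for the maximal operator was treated by Bateman \cite{Ba}. See \cite[Section 4.1]{DP} for the gap in that argument found by Hagelstein, Radillo-Murgu\'ia and Stokolos, and for the resolution announced by Kroc, Lee and Pramanik. For $N$ arbitrary directions, sharp square function estimates with logarithmic growth in $N$ are proved in \cite{ADHPR}.

The necessity of porosity in Theorem \ref{char} is a Perron tree argument of a familiar kind; compare \cite{Fe,HR}. The new part is the sufficiency. A related enlargement of the set of directions on which an energy is controlled was obtained by D\k{a}browski \cite{Da} for Ahlfors regular sets, by geometric methods. Lemma \ref{doubling} assumes no such regularity.

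\begin{remark}
Our results concern segments of one scale. We do not prove (\ref{vv}) for the operators $H_\theta$, $\theta\in\Theta_0$, which involve all scales at once. In that setting Hagelstein and Stokolos \cite{HS} stated, on the basis of \cite{Ba}, that the additional hypothesis of \cite{CF} can be dropped. We neither use nor decide this statement. Theorem \ref{char} does show that, for porous sets, it cannot be obtained by applying Fefferman's argument to tubes of one scale. We do not claim that the range in Theorem \ref{main} is sharp.
\end{remark}

Section \ref{application} contains some applications. In Section \ref{proofs} we prove the two lemmas, Theorem \ref{main}, and the sufficiency of porosity. The examples needed for Theorem \ref{counter} and for the necessity of porosity are constructed in Section \ref{example}.

\section{\textbf{Applications to Fourier multipliers}}\label{application}

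\subsection{Multipliers supported near a convex polygon}

Let $\theta_1<\theta_2<\cdots$ enumerate $\Theta_0$, and let $\Gamma$ be a continuous function on $[2,\infty)$ with slope $\theta_j$ on $[2^j,2^{j+1}]$. The curve $\xi_1=-\Gamma(\xi_2)$ is a convex polygon of the type considered in \cite{CF}.

\begin{corollary}
Suppose that $|k|$ has an even integrable majorant which is nonincreasing on $(0,\infty)$. Then $\widehat k(\xi_1+\Gamma(\xi_2))\one_{[2,\infty)}(\xi_2)$ is a Fourier multiplier of $L^p(\R^2)$ for $5/3<p<5/2$. This applies to $\widehat k(r)=(1-r^2)_+^\delta$ for every $\delta>0$.
\end{corollary}

\begin{proof}
Isotropic dilations preserve slopes. Hence (\ref{vv}) holds with the same constant for the averages over $|s|\leq r$, for each $r>0$. By Minkowski's inequality it holds for convolution along lines with the majorant of $k$. On the strip $2^j\leq\xi_2<2^{j+1}$ our operator is convolution along lines of slope $\theta_j$ with a modulation of $k$. The Littlewood--Paley theorem in the second variable completes the proof.
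\end{proof}

\subsection{A multiplier theorem for band-limited functions}

\begin{corollary}
Let $\Theta$ be porous, $0<q<\infty$, and $\sigma>2/q$. Let $\nu_j$ be complex measures on $\R$ with $\int(1+|s|)^\sigma d|\nu_j|(s)\leq1$. Then for $\theta_j\in\Theta$ and $f_j\in\mathcal{E}_{\theta_j}$
\begin{equation*}
\Big\Vert\Big(\sum_j\Big|\int f_j(t+s,y+\theta_js)\,d\nu_j(s)\Big|^q\Big)^{1/q}\Big\Vert_{L^{2q}}\lesssim\Big\Vert\Big(\sum_j|f_j|^q\Big)^{1/q}\Big\Vert_{L^{2q}}.
\end{equation*}
\end{corollary}

\begin{proof}
The $j$th integral is bounded by $\mathfrak{M}_\sigma^{\theta_j}f_j(t,y)$, so Theorem \ref{char}(d) applies.
\end{proof}

\subsection{A necessary condition}

\begin{corollary}
If (\ref{vv}), or its analogue for $H_\theta$, holds with $q=2$ for some $1<p<\infty$, $p\neq2$, then $\Theta$ is porous.
\end{corollary}

\begin{proof}
We argue as in \cite{Fe}. By duality we may assume $p<2$. If $T$ has slope $\theta$, then $A_\theta^3\one_{\widetilde T}\gtrsim\one_T$ and $|H_\theta\one_{\widetilde T}|\gtrsim\one_T$. For disjoint tubes the hypothesis and H\"older's inequality therefore give
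\begin{equation*}
\sum_T|T|\lesssim\int\Big(\sum_T\one_{\widetilde T}\Big)^{p/2}\leq\Big(\sum_T|T|\Big)^{p/2}\Big|\bigcup_T\widetilde T\Big|^{1-p/2}.
\end{equation*}
This is condition (c) of Theorem \ref{char}.
\end{proof}

\section{\textbf{Proof of Lemmas \ref{overlap}, \ref{doubling} and Theorems \ref{main}, \ref{char}}}\label{proofs}

\subsection{A lemma on cyclic shifts}

For nonnegative vectors $\alpha,\beta$ indexed by $\Z/n\Z$ and for $l\in\Z$ put
\begin{equation*}
c(l):=\sum_i\alpha_i\beta_{i-l},\qquad V(l):=\min_{b\in\R}\sum_i(\alpha_i+\beta_{i-l}-b)^2.
\end{equation*}
Then
\begin{equation}\label{variance}
V(l)=\sum_i(\alpha_i^2+\beta_i^2)-\frac1n\Big(\sum_i(\alpha_i+\beta_i)\Big)^2+2c(l).
\end{equation}

\begin{lemma}\label{cyclic}
Let $L\geq1$ be an integer, $l_t:=\lfloor Lt\rfloor$, and let $G\subset[0,1]$ have positive measure. Then, with an absolute constant,
\begin{equation*}
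\max_{0\leq l\leq2L}c(l)\lesssim|G|^{-3}\int_G\big(c(l_t)+V(l_t)+V(l_t+1)\big)\,dt.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\omega(l)^2:=\sum_i(\beta_{i-l}-\beta_i)^2$. The vector $(\beta_{i-l}-\beta_{i-l'})_i$ has mean zero, so the triangle inequality gives
\begin{equation}\label{tri}
\big|V(l)^{1/2}-V(l')^{1/2}\big|\leq\omega(l-l')\leq V(l)^{1/2}+V(l')^{1/2}.
\end{equation}
By (\ref{variance}), $V-2c$ is constant. Hence for every $t$
\begin{equation*}
c(l)\leq c(l_t)+\tfrac12V(l)\leq c(l_t)+V(l_t)+\omega(l-l_t)^2.
\end{equation*}
We average this over $G$. In view of the upper bound in (\ref{tri}), it suffices to prove that for $|l|\leq2L$
\begin{equation}\label{omega}
|G|^2\omega(l)^2\lesssim\omega(1)^2+\frac1{|G|^2}\int_G\int_G\omega(l_t-l_{t'})^2\,dt\,dt'.
\end{equation}

Write $\Vert x\Vert$ for the distance from $x$ to $\Z$. By Plancherel's theorem $\omega(l)^2\approx\sum_\xi w_\xi\Vert l\xi\Vert^2$, where $0<|\xi|\leq1/2$ and the weights $w_\xi\geq0$ do not depend on $l$. Fix $\xi$ and put $\rho:=\min(1,L|\xi|)$, so that $\Vert l\xi\Vert\leq2\rho$ for $|l|\leq2L$. For fixed $t'$ and $0<\epsilon<1/2$,
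\begin{equation*}
\big|\{t\in[0,1]:\Vert L(t-t')\xi\Vert\leq\epsilon\rho\}\big|\leq(L|\xi|+2)\frac{2\epsilon\rho}{L|\xi|}\leq6\epsilon.
\end{equation*}
Take $\epsilon=|G|/12$. Then for $t$ in at least half of $G$
\begin{equation*}
|G|\rho/12\leq\Vert L(t-t')\xi\Vert\leq\Vert(l_t-l_{t'})\xi\Vert+\Vert\xi\Vert.
\end{equation*}
Squaring, integrating, and summing in $\xi$ proves (\ref{omega}).
\end{proof}

\subsection{Proof of Lemma \ref{overlap}}

Choose $K$ so that all $\theta_j$ are subset sums of $\lambda_1,\dots,\lambda_K$. Put $s_k:=\lambda_k^{1/2}$ and $d_k:=\sum_{i<k}\lambda_i$. The $s_k$ are powers of $2$, and
\begin{equation}\label{scales}
s_k\geq4,\qquad s_{k+1}=\lambda_k^2,\qquad d_k\leq s_k/8.
\end{equation}
For $0\leq k\leq K$, a \emph{block of level $k$} is a set
\begin{equation*}
\tau=\theta_\tau+\Big\{\sum_{i\leq k}\epsilon_i\lambda_i:\epsilon_i\in\{0,1\}\Big\},
\end{equation*}
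where $\theta_\tau$ is a subset sum of $\lambda_{k+1},\dots,\lambda_K$. If $k\geq1$, then $\tau$ is the disjoint union of two blocks $\tau^-$ and $\tau^+=\tau^-+\lambda_k$ of level $k-1$, each of diameter $d_k$.

We regard $(a,j)$ as the line $y=a+\theta_jt$. On the set of these lines we put the measure $\mu$ given by $u_j(a)\,da$, with total mass $\Vert\mu\Vert$. Define
\begin{equation*}
m_\tau(t,y):=\sum_{\theta_j\in\tau}u_j(y-\theta_jt),\qquad g_\tau(t,y):=\sum_{\theta_j\in\tau}u_j(y-\theta_jt)\chi_j(t,y-\theta_jt),
\end{equation*}
where $t\in\R$ in the first formula and $t\in[0,1]$ in the second. Let $m$ be the function $m_\tau$ for the block of level $K$.

We may assume that every $u_j$ vanishes outside
\begin{equation}\label{good}
\Omega:=\{a:\operatorname{dist}(a,s_{k+1}\Z)\geq3\lambda_k\text{ for }1\leq k\leq K\}.
\end{equation}
Indeed, $\Omega$ is periodic and has density at least $1-\sum_k6/\lambda_k\geq1/2$. Thus $u_j$ is at most twice the average of $u_j\one_{\Omega+x}$ over $x\in[0,s_{K+1})$. Minkowski's inequality and translation invariance give the reduction.

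\medskip
\emph{Step 1. Nearby pairs.} For $\tau$ of level $k\geq1$ let
\begin{equation*}
N_\tau(t):=\frac1{s_k}\iint_{|y-y'|\leq3s_k}g_{\tau^-}(t,y)\,g_{\tau^+}(t,y')\,dy\,dy'.
\end{equation*}
We claim that, summing over all blocks of positive level,
\begin{equation}\label{near}
\sum_\tau\int_0^1N_\tau(t)\,dt\lesssim\Vert\mu\Vert.
\end{equation}
For every block define
\begin{equation*}
\bar g_\tau(t,y):=\int_{y-1/2}^{y+1/2}g_\tau(t,y')\,dy',\qquad \phi_\tau(t,y):=1-\exp\Big(-\int_{y-1}^{y+1}m_\tau(t,y')\,dy'\Big).
\end{equation*}
We have $\phi_{\tau^-}\phi_{\tau^+}=\phi_{\tau^-}+\phi_{\tau^+}-\phi_\tau$. The sum over $\tau$ telescopes, and $1-e^{-x}\leq x$ gives
\begin{equation}\label{union}
\sum_\tau\int_\R\phi_{\tau^-}(t,y)\phi_{\tau^+}(t,y)\,dy\leq2\Vert\mu\Vert\qquad(t\in\R).
\end{equation}

Let $\tau$ have level $k$, let $|x|\leq4s_k$, and put $h:=x/\lambda_k$. By (\ref{scales}), $|h|\leq1$ and $d_k|h|\leq1/2$. A line with slope in $\tau^-$ which is within $1/2$ of $y$ at time $t$ is therefore within $1$ of $y+\theta_\tau h$ at time $t+h$. The same conclusion holds for a line with slope in $\tau^+$ which is within $1/2$ of $y-x$ at time $t$. Moreover $\bar g_{\tau^\pm}\leq1$ by (\ref{sparse}), and $\min(v,1)\leq2(1-e^{-v})$ for $v\geq0$. Hence
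\begin{equation*}
\bar g_{\tau^-}(t,y)\,\bar g_{\tau^+}(t,y-x)\leq4\,(\phi_{\tau^-}\phi_{\tau^+})(t+h,y+\theta_\tau h).
\end{equation*}
It follows that
\begin{align*}
\int_0^1N_\tau(t)\,dt&\leq\frac1{s_k}\int_{|x|\leq4s_k}\int_0^1\int_\R\bar g_{\tau^-}(t,y)\,\bar g_{\tau^+}(t,y-x)\,dy\,dt\,dx\\
&\leq32\int_{-1}^2\int_\R\phi_{\tau^-}\phi_{\tau^+}\,dy\,dt,
\end{align*}
and (\ref{union}) proves (\ref{near}).

\medskip
\emph{Step 2. Cells.} A \emph{cell of level $k$} is a set of lines
\begin{equation*}
Q=\{(a,j):a\in J,\ \theta_j\in\tau\},
\end{equation*}
where $\tau$ is a block of level $k$ and $J$ is a dyadic interval of length $s_{k+1}$. The cells of levels $K,K-1,\dots,0$ form successively finer partitions. Let $\chi_Q(t)$ be the $\mu$-average of $\chi_j(t,a)$ over $Q$, with $\chi_Q:=0$ if $\mu(Q)=0$. Put $\mu_t(Q):=\mu(Q)\chi_Q(t)$.

At any time $t\in[0,1]$ the lines of $Q$ lie in an interval of length at most $2s_{k+1}$. So (\ref{sparse}), followed by integration in $t$, gives
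\begin{equation}\label{density}
\mu_t(Q)\leq2s_{k+1}\quad\text{for a.e. }t,\qquad \mu(Q)\leq2s_{k+1}/\eta.
\end{equation}
For a cell $Q$ of positive level let
\begin{equation*}
e_Q(t):=\sum_{Q'}\mu(Q')\,|\chi_{Q'}(t)-\chi_Q(t)|^2,
\end{equation*}
where $Q'$ runs over its children. By orthogonality of martingale differences,
\begin{equation}\label{mart}
\sum_Qe_Q(t)\leq\Vert\mu\Vert.
\end{equation}

Let $Q$ have level $k\geq1$. Put $s_Q:=s_k$, $n:=s_{k+1}/s_k$, and $L:=\lambda_k/s_k$. Divide $J$ into consecutive intervals $J_0,\dots,J_{n-1}$ of length $s_k$. Let $\alpha_i$ and $\beta_i$ be the $\mu$-measures of the children determined by $(J_i,\tau^-)$ and $(J_i,\tau^+)$. Denote by $c_Q,V_Q$ the quantities of the previous subsection for these vectors. Denote by $c_{Q,t},V_{Q,t}$ the same quantities with $\mu_t$ in place of $\mu$. We keep the notation $l_t=\lfloor Lt\rfloor$, which depends on the level of $Q$.

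By (\ref{good}) the first and last $3L$ entries of these vectors vanish. Thus, for $0\leq l\leq2L$, no nonzero term of $c_Q(l)$ or $c_{Q,t}(l)$ wraps around the cycle.

Let $\iota\in\{0,1\}$. Two lines counted in $c_{Q,t}(l_t+\iota)$ are at distance at most $2s_k+d_k\leq3s_k$ at time $t$. Therefore (\ref{near}) implies
\begin{equation}\label{cbound}
\sum_Q\frac1{s_Q}\int_0^1c_{Q,t}(l_t+\iota)\,dt\lesssim\Vert\mu\Vert.
\end{equation}
Next, (\ref{variance}) reads
\begin{equation*}
\frac{V_{Q,t}(l)-2c_{Q,t}(l)}{s_k}=\sum_{Q'}\frac{\mu_t(Q')^2}{s_k}-\frac{\mu_t(Q)^2}{s_{k+1}}.
\end{equation*}
The sum of the right hand sides over all $Q$ telescopes. It is at most the sum of $\mu_t(Q)^2/s_1$ over the cells of level $0$, which is at most $2\Vert\mu\Vert$ by (\ref{density}). Together with (\ref{cbound}) this gives
\begin{equation}\label{Vbound}
\sum_Q\frac1{s_Q}\int_0^1V_{Q,t}(l_t+\iota)\,dt\lesssim\Vert\mu\Vert.
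\end{equation}

\medskip
\emph{Step 3. Removing the functions $\chi_j$.} Suppose $\mu(Q)>0$ and let $G:=\{t:\chi_Q(t)\geq\eta/2\}$. Since $\int_0^1\chi_Q\geq\eta$, we have $|G|\geq\eta/2$. Fix $t\in G$. By (\ref{density}),
\begin{equation*}
\sum_{Q'}\big|\chi_Q(t)\mu(Q')-\mu_t(Q')\big|^2\leq2\eta^{-1}s_Q\,e_Q(t).
\end{equation*}
The triangle inequality then yields, for every $l$,
\begin{equation}\label{compareV}
V_Q(l)\lesssim\eta^{-2}V_{Q,t}(l)+\eta^{-3}s_Q\,e_Q(t).
\end{equation}
We also have
\begin{equation}\label{comparec}
c_Q(l)\lesssim\eta^{-2}c_{Q,t}(l)+\eta^{-3}s_Q\,e_Q(t).
\end{equation}
To see this, consider a term $\mu(Q')\mu(Q'')$ of $c_Q(l)$. If both $\chi_{Q'}(t)$ and $\chi_{Q''}(t)$ are at least $\eta/4$, the term is at most $16\eta^{-2}\mu_t(Q')\mu_t(Q'')$. If, say, $\chi_{Q'}(t)<\eta/4$, then by (\ref{density}) it is at most $32\eta^{-3}s_Q\,\mu(Q')|\chi_{Q'}(t)-\chi_Q(t)|^2$. Each child occurs in exactly one term, so (\ref{comparec}) follows.

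Now apply Lemma \ref{cyclic} to each $Q$, insert (\ref{compareV}) and (\ref{comparec}), and sum using (\ref{mart}), (\ref{cbound}) and (\ref{Vbound}). We obtain
\begin{equation}\label{maxc}
\sum_Q\frac1{s_Q}\max_{0\leq l\leq2L}c_Q(l)\lesssim\eta^{-6}\Vert\mu\Vert.
\end{equation}

\medskip
\emph{Step 4. Conclusion.} Let $U_\theta:=\sum_{\theta_j=\theta}u_j$. Then
\begin{equation*}
\int_0^1\int_\R m^2=\sum_\theta\Vert U_\theta\Vert_{L^2}^2+2\sum_\tau\int_0^1\int_\R m_{\tau^-}m_{\tau^+}.
\end{equation*}
Integrating (\ref{sparse}) along lines of slope $\theta$ shows that $U_\theta\leq1/\eta$. So the first sum is at most $\Vert\mu\Vert/\eta$.

Let $\tau$ have level $k$. Then $\int_0^1\int_\R m_{\tau^-}m_{\tau^+}$ is the $\mu\otimes\mu$-integral of $(\theta_{j'}-\theta_j)^{-1}$ over the pairs $(a,j),(a',j')$ with
\begin{equation*}
\theta_j\in\tau^-,\qquad\theta_{j'}\in\tau^+,\qquad0\leq a-a'\leq\theta_{j'}-\theta_j.
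\end{equation*}
Here $\lambda_k/2\leq\theta_{j'}-\theta_j\leq2\lambda_k$, so by (\ref{good}) both lines belong to the same cell $Q$ of level $k$. The pairs in $Q$ contribute at most
\begin{equation*}
\frac2{\lambda_k}\sum_{l=0}^{2L}c_Q(l)\leq\frac6{s_Q}\max_{0\leq l\leq2L}c_Q(l).
\end{equation*}
The lemma follows from (\ref{maxc}).

\subsection{Proof of Theorem \ref{main}}

For a function $f$ on $S:=[0,1]\times\R$ let
\begin{equation*}
P_\theta f(t,y):=\int_0^1|f(s,y+\theta(s-t))|\,ds.
\end{equation*}
Let $q>7/2$, and suppose first that $\sum_j|f_j|^q\leq\one_E$, where $E\subset S$ has finite measure. For $i\geq1$ let $v_{j,i}(a)$ be the value at $2^{-i}$ of the decreasing rearrangement of $t\mapsto|f_j(t,a+\theta_jt)|$ on $[0,1]$. Then
\begin{equation*}
P_{\theta_j}f_j(t,y)\leq\sum_{i\geq1}2^{-i}v_{j,i}(y-\theta_jt).
\end{equation*}
For each $i$ we apply Lemma \ref{overlap} with $\eta=2^{-i}$, $u_j=v_{j,i}^q$, and $\chi_j$ the indicator function of $\{(t,a):|f_j(t,a+\theta_jt)|\geq v_{j,i}(a)\}$. The left hand side of (\ref{sparse}) is at most $\one_E$, so that also $\sum_j\Vert u_j\Vert_{L^1}\leq2^i|E|$. Consequently
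\begin{equation*}
\Big\Vert\Big(\sum_j(P_{\theta_j}f_j)^q\Big)^{1/q}\Big\Vert_{L^{2q}(S)}\lesssim\sum_{i\geq1}2^{-i}\big(2^{7i}|E|\big)^{1/(2q)}\lesssim|E|^{1/(2q)}.
\end{equation*}

In general write $f_j=Fb_j$ with $F=(\sum_j|f_j|^q)^{1/q}$ and $\sum_j|b_j|^q\leq1$. For fixed $(b_j)$, the sublinear operator
\begin{equation*}
F\mapsto\Big(\sum_j\big(P_{\theta_j}(Fb_j)\big)^q\Big)^{1/q}
\end{equation*}
is a contraction on $L^q(S)$, and we have just shown that it has restricted strong type $(2q,2q)$. By the Marcinkiewicz theorem for restricted types \cite[Chapter V]{SW} it is bounded on $L^p(S)$ for $q\leq p<2q$, uniformly in $(b_j)$.

For $t\in[1/3,2/3]$, the average of $|f(t+s,y+\theta s)|$ over $|s|\leq1/3$ is at most $\frac32P_\theta f(t,y)$. Summing over the translates of $S$ by multiples of $1/3$ and dilating the plane by $3$, we get (\ref{vv}) for $q>7/2$ and $q\leq p<2q$. The operators $A_\theta$ are self-adjoint. Hence duality and complex interpolation give the full parallelogram.

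\subsection{Proof of Lemma \ref{doubling}}

We test against a positive definite kernel with a prescribed sign, as in the linear programming bounds for packings \cite{CE}. Such a kernel exists because the distance on a porous set is comparable to an ultrametric; compare \cite{DS}.

We may assume that $I=[-1,1]$ and that the $\theta_j$ are distinct. For $j\neq j'$ let $d_{jj'}$ be the length of the longest gap of the finite set $\{\theta_i\}$ between $\theta_j$ and $\theta_{j'}$. Put $d_{jj}:=0$. By porosity
\begin{equation*}
d_{jj'}=\kappa_{jj'}|\theta_j-\theta_{j'}|,\qquad\gamma\leq\kappa_{jj'}\leq1,
\end{equation*}
where $\kappa_{jj}:=1$. For every $r>0$ the relation $d_{jj'}<r$ is an equivalence relation, so the matrix $(\one_{d_{jj'}<r})$ is positive semidefinite. By integration in $r$, the matrix $(\psi(d_{jj'}))$ is positive semidefinite whenever $\psi\in C^1[0,\infty)$ decreases to zero.

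Let $\varphi(t):=(1-|t|)_+^3$. Direct computation gives
\begin{equation*}
\widehat\varphi(\xi)=\frac{6(\xi^2-2+2\cos\xi)}{\xi^4},\qquad -\widehat\varphi\,'(\xi)=\frac{12D(\xi)}{\xi^5},
\end{equation*}
where $D(\xi):=\xi^2+\xi\sin\xi-4+4\cos\xi$. We have $D(0)=D'(0)=0$, and the derivative of $D'(\xi)/(2+\cos\xi)$ is $(1-\cos\xi)^2/(2+\cos\xi)^2$. Hence $D>0$ on $(0,\infty)$. Since $D(\xi)\sim\xi^6/360$ at zero and $D(\xi)\sim\xi^2$ at infinity,
\begin{equation*}
-\widehat\varphi\,'(\xi)\approx\xi(1+\xi)^{-4}\qquad(\xi>0).
\end{equation*}
Consequently there is an absolute constant $c_0>0$ such that, for every $\rho\geq1$, the Fourier transform of
\begin{equation*}
\Phi(t):=\varphi(t)-c_0\rho^{-3}\varphi(t/\rho)
\end{equation*}
decreases to zero on $[0,\infty)$.

Put $C_{jj'}(x):=\int u_j(a)u_{j'}(a+x)\,da\geq0$. By Plancherel's theorem
\begin{equation}\label{positive}
\sum_{j,j'}\int\Phi(t)C_{jj'}(d_{jj'}t)\,dt=\frac1{2\pi}\int\sum_{j,j'}\widehat\Phi(d_{jj'}|\xi|)\,\overline{\widehat{u_j}(\xi)}\,\widehat{u_{j'}}(\xi)\,d\xi\geq0.
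\end{equation}
Since $\Phi$ is even, the $(j,j')$ term on the left equals
\begin{equation*}
\int\kappa_{jj'}^{-1}\Phi(t/\kappa_{jj'})\,C_{jj'}\big((\theta_j-\theta_{j'})t\big)\,dt.
\end{equation*}
With $\rho=2R/\gamma$ we have, for all $\kappa\in[\gamma,1]$,
\begin{equation*}
\kappa^{-1}\Phi(t/\kappa)\leq\gamma^{-1}\one_{[-1,1]}(t)-\tfrac18c_0\rho^{-3}\one_{[-R,R]}(t).
\end{equation*}
Finally, $\sum_{j,j'}C_{jj'}((\theta_j-\theta_{j'})t)=\int m(t,y)^2dy$. Inserting these facts in (\ref{positive}) proves the lemma.

\subsection{Proof of Theorem \ref{char}: sufficiency of porosity}

Suppose that $\Theta$ is porous. Let $\delta>0$ and $I_n:=[n\delta,(n+1)\delta)$. For each $n\in\Z$ let $m_n$ be a function as in Lemma \ref{doubling}. The intervals $RI_n$ have overlap $O(R)$, so that lemma gives
\begin{equation}\label{sum}
\Big\Vert\sum_n\one_{RI_n}(t)\,m_n\Big\Vert_{L^2}\lesssim R^2\Big\Vert\sum_n\one_{I_n}(t)\,m_n\Big\Vert_{L^2}.
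\end{equation}

To prove (b) take $\delta=1/2$. Up to endpoints, the time interval $I$ of a tube contains some $I_n$, and then $5I\subset11I_n$. Group the tubes according to this $n$, and apply (\ref{sum}) with $R=11$.

Next, (b) implies (c). Indeed, $\widetilde T\subset5T$, and for disjoint tubes
\begin{equation*}
\sum_T|T|=\int\sum_T\one_{\widetilde T}\lesssim\Big|\bigcup_T\widetilde T\Big|^{1/2}\Big(\sum_T|T|\Big)^{1/2}.
\end{equation*}

For (d) we use Peetre's absorption argument \cite{Pe}. Let $f\in\mathcal{E}_\theta$, $F(t):=f(t,a+\theta t)$, and $F^*(t):=\sup_s|F(t+s)|(1+|s|)^{-\sigma}$. The spectrum of $F$ lies in $[-1,1]$, so $F'$ is the convolution of $F$ with a fixed Schwartz function. Hence $|F'(t+s)|\lesssim_\sigma(1+|s|)^\sigma F^*(t)$. If $\delta\leq1$ and $t+s\in I_n$, it follows that
\begin{equation*}
|F(t+s)|\leq\inf_{I_n}|F|+C_\sigma\delta(1+|s|)^\sigma F^*(t).
\end{equation*}
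Fix $\delta$ with $C_\sigma\delta\leq1/2$. As $F^*$ is finite, we get
\begin{equation*}
F^*(t)\leq2\sup_n\big(1+\operatorname{dist}(t,I_n)\big)^{-\sigma}\inf_{I_n}|F|.
\end{equation*}
Now let $u_{j,n}(a):=\inf_{t\in I_n}|f_j(t,a+\theta_jt)|^q$ and $m_n(t,y):=\sum_ju_{j,n}(y-\theta_jt)$. Then
\begin{equation*}
\sum_j(\mathfrak{M}_\sigma^{\theta_j}f_j)^q\lesssim\sum_{i\geq0}2^{-i\sigma q}\sum_n\one_{2^iI_n}(t)\,m_n,\qquad\sum_n\one_{I_n}(t)\,m_n\leq\sum_j|f_j|^q.
\end{equation*}
Since $\sigma q>2$, (d) follows from (\ref{sum}).

\section{\textbf{Some examples}}\label{example}

\subsection{Proof of Theorem \ref{counter}}

We use a periodic version of the construction of Bateman and Katz \cite{BK}. Averaging in $t$ replaces their randomness.

Let $r$ be the $1$-periodic function equal to $0$ on $[0,1/2)$ and to $1$ on $[1/2,1)$. Fix a large $K$. For $K\leq n\leq2K$ put
\begin{equation*}
\vartheta_n(a):=\sum_{K<k\leq n}\lambda_kr(a/\lambda_k)\in\Theta_0,\qquad m_n(t,y):=\#\{a\in\R:a+t\vartheta_n(a)=y\},
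\end{equation*}
and $e_n:=\one_{\{m_n>0\}}$. These functions are $\lambda_n$-periodic in $y$, and we write $\langle\cdot\rangle$ for the mean in $y$. Clearly $m_K=1$, $m_n\leq2^n$, and $\langle m_n\rangle=1$. The function $\vartheta_n$ is constant on each interval $[i,i+1)$, $i\in\Z$, and $0\leq\vartheta_n\leq2\lambda_n$. Therefore
\begin{equation}\label{slow}
\langle|w(t,\cdot)-w(t',\cdot)|\rangle\leq4\lambda_n|t-t'|\qquad\text{for }w=m_n\text{ and }w=e_n.
\end{equation}

Let $n>K$ and $0\leq t\leq1/2$. Outside a set of $y$ of density $O(\lambda_{n-1}/\lambda_n)$,
\begin{equation*}
m_n(t,y)=\big(1-r(y/\lambda_n)\big)m_{n-1}(t,y)+r(y/\lambda_n-t)\,m_{n-1}(t,y-t\lambda_n).
\end{equation*}
Each of the two coefficients equals $1$ on half of a period, and both equal $1$ on an interval of length $t\lambda_n$. Put $R_w(t):=\langle w(t,\cdot)\,w(t,\cdot-t\lambda_n)\rangle$ and $\epsilon_n:=4^n\lambda_{n-1}^{-2}$. Since $m_{n-1}$ has period $\lambda_{n-1}$, we obtain
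\begin{align*}
\langle m_n^2\rangle&=\langle m_{n-1}^2\rangle+2tR_{m_{n-1}}(t)+O(\epsilon_n),\\
\langle e_n\rangle&=\langle e_{n-1}\rangle-tR_{e_{n-1}}(t)+O(\epsilon_n).
\end{align*}
Let $w$ be $m_{n-1}$ or $e_{n-1}$. As $t$ runs over an interval of length $\lambda_{n-1}/\lambda_n$, the shift $t\lambda_n$ runs over a full period of $w$. Meanwhile $w(t,\cdot)$ changes by $O(\lambda_{n-1}^{-2})$ in mean, by (\ref{slow}). So for every interval $I\subset[0,1/2]$
\begin{equation*}
\int_ItR_w(t)\,dt=\int_It\langle w\rangle^2dt+O(\epsilon_n).
\end{equation*}
Note that $\sum_{n>K}\epsilon_n=o(K^{-2})$.

Let $x_n:=\int_{1/4}^{1/2}\langle e_n\rangle\,dt\leq1/4$. The Cauchy--Schwarz inequality gives $x_n\leq x_{n-1}-x_{n-1}^2+O(\epsilon_n)$. The map $x\mapsto x-x^2$ is increasing and $1$-Lipschitz on $[0,1/2]$, and its $K$th iterate is at most $1/K$ there. Hence
\begin{equation}\label{small}
\int_{1/4}^{1/2}\langle e_{2K}\rangle\,dt\lesssim1/K.
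\end{equation}
On the other hand, for $1/K\leq\delta\leq1/8$ we have $\int_\delta^{2\delta}\langle m_{2K}^2\rangle\,dt\leq5K\delta^2$. Since $\langle m_{2K}\rangle=1$, the Cauchy--Schwarz inequality gives $\int_\delta^{2\delta}\langle e_{2K}\rangle\,dt\geq1/(5K)$. Summing over dyadic $\delta$,
\begin{equation}\label{large}
\int_0^{1/4}\langle e_{2K}\rangle\,dt\gtrsim(\log K)/K.
\end{equation}

Let $E$ be the part of $\{m_{2K}>0\}$ in $[1/4,1/2]\times[-2\lambda_{2K},2\lambda_{2K}]$. Let $E'$ be its part in $[0,1/4]\times[-\lambda_{2K},\lambda_{2K}]$. Every point of $E'$ lies on a line with slope in $\Theta_0$ which stays in $E$ for $1/4\leq t\leq1/2$. Thus $M_{\Theta_0}\one_E\geq1/8$ on $E'$, while $|E'|\gtrsim|E|\log K$ by (\ref{small}) and (\ref{large}).

\subsection{Proof of Theorem \ref{char}: necessity of porosity}

Suppose that $\Theta$ is not porous. We show that (c) and (d) fail.

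The maps $(t,y)\mapsto(t,by+b't)$, $b>0$, replace $\Theta$ by $b\Theta+b'$ and preserve the constants in (c) and (d). For every $\gamma>0$ there is an interval $I$ in which $\Theta$ is $\gamma|I|$-dense. Hence any finite set of slopes can be approximated arbitrarily well by points of some $b\Theta+b'$.

We use Keich's form \cite{Ke} of the Perron tree. For $\epsilon\in\{0,1\}^n$ let
\begin{equation*}
\ell_\epsilon(t):=\sum_{k=1}^n\epsilon_k2^{n-k}(t-k/n).
\end{equation*}
For $t\geq2$ these $2^n$ points are $1$-separated. Indeed, if $k$ is the first index at which two sequences differ, the distance is at least $(t-k/n)(2^{n-k}-\sum_{i>k}2^{n-i})\geq1$.

For $0\leq t\leq1$ put $k_0:=\lfloor nt\rfloor$. The terms with $k>k_0$ have one sign, and their sum has modulus at most $2^{n-k_0+1}/n$. So the points lie in $2^{k_0}$ intervals of that length. Their $1$-neighborhood has measure at most
\begin{equation}\label{keich}
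2^{n+1}/n+2^{nt+1}.
\end{equation}

Consider the tubes $\{0\leq t\leq1,\ |y-\ell_\epsilon(3-t)|<1/4\}$, and perturb their slopes by less than $1/12$, keeping their positions at $t=0$. They remain disjoint, with total area $2^{n-1}$. Integrating (\ref{keich}) gives $|\bigcup\widetilde T|\lesssim2^n/n$. Thus (c) fails.

For (d), fix a nonzero Schwartz function $F$ with spectrum in $[-1,1]$ and $F(0)=0$. Fix also a nonzero $\psi\in C_c^\infty(-1/2,1/2)$. For $0<\delta<1$ the function $L_\epsilon(t):=(t/\delta)\,\ell_\epsilon(3+\delta/t)$ is affine in $t$. Put
\begin{equation*}
f_\epsilon(t,y):=F(t)\psi(y-L_\epsilon(t)),\qquad w(t):=\int\Big(\sum_\epsilon|\psi(y-L_\epsilon(t))|^q\Big)^2dy.
\end{equation*}
If (d) held, we could apply it to these functions with perturbed slopes and let the perturbation tend to zero. Fatou's lemma and dominated convergence would give
\begin{equation}\label{test}
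\int(F^*)^{2q}w\,dt\lesssim\int|F|^{2q}w\,dt
\end{equation}
uniformly in $n$ and $\delta$.

For $|t|\geq\delta$ the points $L_\epsilon(t)$ are $1$-separated, so $w(t)\lesssim2^n$. On $[-\delta,\delta]$ we have $F^*\gtrsim1$ and $|F|\lesssim\delta$. For a sufficiently small fixed $\delta$, (\ref{test}) therefore yields $\int_{-\delta}^\delta w\lesssim2^n$.

However, for $-2/5\leq t/\delta\leq-1/3$ we have $3+\delta/t\in[0,1/2]$. The covering that gave (\ref{keich}) shows that the integrand defining $w(t)$ is supported in a set of measure $O(2^n/n)$. By the Cauchy--Schwarz inequality $w(t)\gtrsim n2^n$ for these $t$. Letting $n\to\infty$ gives a contradiction, and the proof of Theorem \ref{char} is complete.

\end{document}
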